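\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\sm}{\smallsetminus}
\newcommand{\loss}{\mathrm{loss}}

\title{Counting stable sets in graphs with no long claw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{subdivided claw} is a tree with exactly three leaves. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. Suppose that every component of $H$ is a path or a subdivided claw. We give a randomized approximation scheme, running in time $n^{O(\log^3 n)}$, for the number of stable sets of an $n$-vertex $H$-free graph. It allows arbitrary vertex weights, and the time becomes polynomial when an induced star is excluded as well. For every other graph $H$, approximating this number is NP-hard. The algorithms are reductions to the approximate counting of perfect matchings, for which a polynomial-time scheme was recently given.
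\end{abstract}

\section{Introduction}
\label{s:intro}

We consider only finite simple graphs. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. A \emph{subdivided claw} is a tree with exactly three leaves. The \emph{long claw} $S_t$ is the subdivided claw whose leaves are all at distance $t$ from its vertex of degree three. We denote by $\mathcal S$ the class of graphs in which every component is a path or a subdivided claw.

A \emph{weighted graph} $(G,w)$ is a graph with a positive rational weight on each vertex. Weights are written in binary, and $L$ denotes the size of the input. For $I\subseteq V(G)$ we set $w(I)=\prod_{v\in I}w(v)$. The (hard-core) \emph{partition function} of $(G,w)$ is
\[
Z(G,w)=\sum_{I\text{ stable in }G}w(I).
\]
When all weights are one, this is the number of stable sets. An \emph{$\varepsilon$-estimate} of a number $z\ge 0$ is a number between $\exp(-\varepsilon)z$ and $\exp(\varepsilon)z$. A \emph{randomized approximation scheme} takes an instance and $\varepsilon\in(0,1)$, and returns an $\varepsilon$-estimate with probability at least $3/4$. It is an \emph{FPRAS} if its running time is polynomial in $L$ and $1/\varepsilon$.

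We study the following question: for which graphs $H$ can the stable sets of $H$-free graphs be counted approximately? The negative side is an adaptation of classical arguments~\cite{Alekseev,LV,Poljak}. We include it because it shows which cases remain. As usual, $\alpha(G)$ is the largest size of a stable set of $G$.

\begin{proposition}\label{prop:hard}
Let $H\notin\mathcal S$. There is a constant $c>1$ such that it is NP-hard to approximate the number of stable sets of an $n$-vertex $H$-free graph within a factor $c^n$. The same holds for the partition function of weighted $H$-free graphs of maximum degree three.
\end{proposition}

\begin{proof}
Some induced subgraph $H_0$ of $H$ is a cycle, the star $K_{1,4}$, or a tree with two vertices of degree at least three. Let $h=|V(H)|$. Given a cubic graph $G_0$, subdivide each edge $2h$ times. The resulting graph $G_1$ is $H_0$-free and triangle-free, and $\alpha(G_1)=\alpha(G_0)+h|E(G_0)|$~\cite{Poljak}. Set $m=|V(G_1)|$. The stable set problem is APX-hard in cubic graphs~\cite{AK}, and $\alpha(G_0)\ge |V(G_0)|/4$. Hence, for some $\beta>0$ that depends only on $H$, it is NP-hard to compute $\alpha(G_1)$ with additive error at most $\beta m$.

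Give every vertex of $G_1$ the weight $\lambda=2^q-1$, where the constant $q$ satisfies $\log_2\lambda\ge 2/\beta$. Then $\lambda^{\alpha(G_1)}\le Z(G_1,\lambda)\le 2^m\lambda^{\alpha(G_1)}$. An approximation of $Z(G_1,\lambda)$ within a factor $2^m$ thus yields $\alpha(G_1)$ with error at most $\beta m$. This proves the second statement.

For the first, substitute a stable set of size $q$ for each vertex of $G_1$ if $H_0$ is a triangle, and a clique of size $\lambda$ otherwise. The new graph has at most $\lambda m$ vertices and exactly $Z(G_1,\lambda)$ stable sets. In the former case it is triangle-free. In the latter case it is $H_0$-free, because no two vertices of $H_0$ have the same closed neighborhood.
\end{proof}

For $H\in\mathcal S$, much less was known. Jerrum and Sinclair~\cite{JS} gave an FPRAS for the number of matchings, that is, of stable sets in line graphs. This was extended to claw-free graphs by Matthews~\cite{Matthews}, and to graphs of bounded bipartite pathwidth by Dyer, Greenhill, and M\"uller~\cite{DGM}. These Markov chain methods require weights of moderate size. Dyer, Jerrum, M\"uller, and Vu\v skovi\'c~\cite{DJMV} handled arbitrary weights in graphs with no odd hole and no induced fork (the claw with one edge subdivided once). Jerrum~\cite{Jerrum} treated every subdivided claw $H$, but only for graphs of bounded degree with a fixed weight. When $H$ is a path, the branching algorithms of~\cite{GL,PPR} count exactly in quasi-polynomial time. To our knowledge, no polynomial or quasi-polynomial scheme was known for all $H$-free graphs even when $H$ is the claw with two edges subdivided once. We cover all the remaining cases.

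\begin{theorem}\label{thm:intro}
Let $H\in\mathcal S$, and let $s$ be a positive integer.
\begin{itemize}
\item[(a)] The partition function of weighted $n$-vertex $H$-free graphs has a randomized approximation scheme with running time $n^{O(\log^3 n)}(L/\varepsilon)^{O(1)}$.
\item[(b)] The partition function of weighted graphs that are both $H$-free and $K_{1,s}$-free has an FPRAS.
\end{itemize}
\end{theorem}

Thus, unless all problems in NP have randomized quasi-polynomial algorithms, the stable sets of $H$-free graphs can be counted approximately in quasi-polynomial time if and only if $H\in\mathcal S$. For weighted $K_{1,s}$-free graphs with $s\ge4$, the same condition characterizes the existence of an FPRAS, unless $\mathrm{NP}=\mathrm{RP}$. Part~(b) includes claw-free graphs and $H$-free graphs of bounded degree, now with arbitrary weights.

Two remarks are in order. First, we do not obtain polynomial time in~(a). That would give a randomized polynomial algorithm for the stability number of $H$-free graphs. For general $H\in\mathcal S$ the published algorithms for this easier problem are quasi-polynomial; the first one~\cite{GLMPPR} runs in time $n^{O(\log^{19}n)}$. (See~\cite{ACDR,CR} for the cases of bounded degree and of an excluded induced biclique.) Second, we use the FPRAS for perfect matchings from the recent preprint~\cite{OpenAI}. It enters only as a black box, in Section~\ref{s:basic}, and the rest of the paper is a deterministic reduction to it. Such an ingredient is unavoidable: if $H$ contains an induced claw, then line graphs are $H$-free, and with very large weights their partition function counts maximum matchings.

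Our method comes from the work of Milani\v c, Penev, and Trotignon~\cite{MPT} on the stability number of \{ISK4,wheel\}-free graphs. They delete a piece of the graph that is attached through two vertices, and they record its four possible contributions as weights on that pair. They keep these weights outside the graph for as long as they are decomposing it. When they reach a line graph, they turn each weighted pair into a gem. This yields another line graph, so that a single matching problem accounts for all the deleted pieces. Gems were used earlier for 2-joins~\cite{TV}. The corresponding reduction for extended strip decompositions is in~\cite{CPPT}, and counting gadgets in a similar spirit appear in~\cite{DJMV}.

We apply this idea to sums instead of maxima. A maximum is unaffected if a stable set is represented twice, but a sum is not. Nor can we correct the sum by subtraction, since we know its terms only approximately. We therefore choose the four numbers so that they count disjoint families of stable sets. With this choice the gem gives an exact identity, and the errors made on different pieces merely add up.

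The other difficulty is that an $S_t$-free graph is known to look like a line graph only after the neighborhoods of a few vertices are deleted~\cite{BMNP,Maj}. A stable set can meet these neighborhoods in exponentially many ways. We branch until no long induced path starts at any of these few vertices. Either their neighborhoods are then disconnected from the bulk of the graph, or many short paths have disappeared. The latter can happen only $O(\log n)$ times. This argument takes the place of the much longer one in~\cite{GLMPPR}.

The paper is organized as follows. Section~\ref{s:esd} recalls extended strip decompositions, and Section~\ref{s:branch} introduces branching trees. In Section~\ref{s:dec} we prove our decomposition theorem (Theorem~\ref{thm:dec}). Section~\ref{s:gem} contains the counting version of the gem transformation, and Section~\ref{s:basic} deals with the resulting matching problem. Parts~(a) and~(b) of Theorem~\ref{thm:intro} are proved in Sections~\ref{s:main} and~\ref{s:star}. Throughout, $H$, $s$ and $t$ are fixed, and implicit constants may depend on them.

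\section{Extended strip decompositions}
\label{s:esd}

For $X\subseteq V(G)$, let $N[X]$ consist of $X$ and all vertices with a neighbor in $X$, and let $N(X)=N[X]\sm X$. We say that $X$ \emph{dominates} every subset of $N[X]$. Two sets \emph{touch} if they intersect or are joined by an edge; otherwise they are \emph{anticomplete}. We identify induced subgraphs with their vertex sets, and we write $Z(U)$ and $\alpha(U)$ for the partition function and the stability number of $G[U]$.

An \emph{extended strip decomposition} $(F,\eta)$ of $G$ consists of a graph $F$, a set $\eta(o)\subseteq V(G)$ for each vertex, edge and triangle $o$ of $F$, and two sets $\eta(e,x),\eta(e,y)\subseteq\eta(e)$ for each edge $e=xy$ of $F$. These sets may be empty, and they must satisfy the following:
\begin{itemize}
\item[(E1)] each vertex of $G$ is in exactly one of the sets $\eta(o)$;
\item[(E2)] if $e,f$ are distinct edges of $F$ with a common end $x$, then every vertex of $\eta(e,x)$ is adjacent to every vertex of $\eta(f,x)$;
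\item[(E3)] every edge of $G$ lies inside some $\eta(o)$, or is as in (E2), or joins some $\eta(e,x)$ to $\eta(x)$, or joins some $\eta(xy,x)\cap\eta(xy,y)$ to $\eta(xyz)$, where $xyz$ is a triangle of $F$.
\end{itemize}
The \emph{junction} at $x\in V(F)$ is the union of the sets $\eta(e,x)$ over the edges $e$ at $x$.

Let $O(F)$ be the set of vertices and triangles of $F$. We regard an edge $e$ of $F$ as a set of two vertices. For $\sigma\subseteq e$, let $O(e,\sigma)$ consist of the vertices in $\sigma$ and, if $\sigma=e$, of the triangles that contain $e$. Set
\[
A_e^\sigma=\Big(\eta(e)\sm\bigcup_{x\in e\sm\sigma}\eta(e,x)\Big)\cup\bigcup_{o\in O(e,\sigma)}\eta(o).
\]
The \emph{particles} of $(F,\eta)$ are the sets $A_e^\sigma$ and the sets $\eta(o)$ with $o\in O(F)$.

Intersecting all sets with $U\subseteq V(G)$ gives an extended strip decomposition of $G[U]$, the \emph{restriction} to $U$. A decomposition of some components of a graph extends to the whole graph: each other component becomes $\eta(x)$ for a new isolated vertex $x$ of $F$. In particular, every graph has a \emph{trivial} decomposition, whose particles are its components.

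We need two known results. We use them as they are formulated in~\cite[Section~2]{Maj}, in the case of a connected graph and three terminals.

\begin{theorem}[Chudnovsky and Seymour~\cite{CS}]\label{thm:tree}
Let $a_1,a_2,a_3$ be distinct vertices of a connected graph $G$ such that no induced tree of $G$ contains all three. Then one can find in polynomial time an extended strip decomposition $(F,\eta)$ of $G$ such that all sets $\eta(e,x)$ are non-empty, $F$ has exactly three vertices of degree one, and the junctions at these vertices are $\{a_1\},\{a_2\},\{a_3\}$.
\end{theorem}

\begin{lemma}[{\cite[Lemma~6.8]{CPPT}}]\label{lem:three}
Let $(F,\eta)$ be as in Theorem~\ref{thm:tree}. Let $Q_1,Q_2,Q_3$ be pairwise anticomplete induced paths of $G$, where $a_i$ is an end of $Q_i$. Then no particle touches all three paths.
\end{lemma}

\section{Branching on stable sets}
\label{s:branch}

A \emph{branching tree} of $G$ is a rooted tree whose nodes are pairs $(J,U)$ of subsets of $V(G)$. It is grown from the root $(\emptyset,V(G))$ by the following operation. To \emph{branch on} a vertex $v\in U$ at a leaf $(J,U)$, we give this leaf the \emph{negative} child $(J,U\sm\{v\})$ and the \emph{positive} child $(J\cup\{v\},U\sm N[v])$.

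\begin{proposition}\label{prop:tree}
For every branching tree of an $n$-vertex weighted graph $(G,w)$,
\[
Z(G,w)=\sum_{(J,U)\text{ a leaf}}w(J)Z(U).
\]
If $|J|\le d$ at every leaf, then the tree has fewer than $2(n+1)^d$ nodes.
\end{proposition}

\begin{proof}
The formula follows from $Z(U)=Z(U\sm\{v\})+w(v)Z(U\sm N[v])$. The sets $J$ of two distinct leaves differ in the vertex on which we branched at their last common ancestor. So there are at most $(n+1)^d$ leaves.
\end{proof}

The next lemma is a form of an argument used in~\cite{GL} for disconnected forbidden graphs.

\begin{lemma}\label{lem:kill}
Fix positive integers $r$ and $k$. Let $G$ be an $n$-vertex graph, and let $\mathcal F$ be a given family of non-empty subsets of $V(G)$, each of size at most $r$, no $k$ of which are pairwise anticomplete. Then one can grow a subtree below any leaf $(J,U)$ of a branching tree, in polynomial time per node, so that at each of its leaves $(J',U')$, no member of $\mathcal F$ is contained in $U'$, and $|J'\sm J|\le 1+r^2k\ln(n+1)$.
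\end{lemma}

\begin{proof}
Suppose that the current set $U'$ contains $m>0$ members of $\mathcal F$. Greedily choose a maximal collection of pairwise anticomplete ones among them. Its union has at most $rk$ vertices and touches all $m$ members. So for some vertex $v$ of this union, $N[v]$ meets at least $m/(rk)$ members. Branch on $v$, and continue at both children.

The number $m$ never increases, and each move to a positive child multiplies it by at most $1-1/(rk)$. Initially $m\le(n+1)^r$, and the bound follows.
\end{proof}

\section{Decomposition theorem}
\label{s:dec}

We begin with the path argument of Gy\'arf\'as~\cite{Gyarfas}. Given $W\subseteq V(G)$, call a set \emph{$W$-big} if it contains more than $|W|/2$ vertices of $W$. Any two $W$-big sets intersect.

\begin{lemma}\label{lem:path}
Given a connected graph $G$, a vertex $v_0$ and a set $W\subseteq V(G)$, one can find in polynomial time an induced path $P$ with end $v_0$ such that no component of $G\sm N[P]$ is $W$-big.
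\end{lemma}

\begin{proof}
Suppose that $v_0,\dots,v_i$ have been chosen and that $G\sm N[\{v_0,\dots,v_i\}]$ has a $W$-big component $B_i$. We extend the path by a vertex $v_{i+1}\in N(B_i)$. If $i=0$, any vertex of $N(B_0)$ will do. If $i\ge1$, then $B_i\subsetneq B_{i-1}$, because $v_i$ has a neighbor in $B_{i-1}$. As $B_{i-1}$ is connected, we may choose $v_{i+1}\in B_{i-1}\cap N(B_i)$. This vertex is adjacent to $v_i$ and to none of $v_0,\dots,v_{i-1}$. We stop when there is no $W$-big component.
\end{proof}

The following lemma is essentially the theorem of Bourneuf, Masa\v r\'ikov\'a, Nadara, and Pilipczuk~\cite{BMNP}, who improved a logarithmic bound of Majewski et al.~\cite{Maj}. We give a proof of the exact form that we need.

\begin{lemma}\label{lem:core}
Given an $S_t$-free graph $G$ and $W\subseteq V(G)$, one can find in polynomial time a set $X$ of at most $9t+10$ vertices, a set $Y\subseteq N[X]$, and an extended strip decomposition of $G\sm Y$ in which no particle is $W$-big and every junction is dominated by at most two vertices.
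\end{lemma}

\begin{proof}
For $X\subseteq V(G)$, let $B(X)$ be the $W$-big component of $G\sm N[X]$, or $\emptyset$ if there is none. If $B(X)=\emptyset$ for some $X$ with $|X|\le 9t+10$, we return $X$, $Y=N[X]$ and the trivial decomposition. So assume that there is no such $X$.

For $Q\subseteq V(G)$, let $\rho(Q)$ be the least size of a set $X$ such that $Q$ is anticomplete to $B(X)$. The function $\rho$ is monotone, and $\rho(Q)\le|Q|$. It is subadditive, because $B(X\cup X')\subseteq B(X)\cap B(X')$. It can be compared with any constant by exhaustive search.

Set $k=3t+3$. Lemma~\ref{lem:path}, applied to $B(\emptyset)$, gives an induced path $P$ with $B(P)=\emptyset$. Every non-empty set $B(X)$ touches $P$, and so $\rho(P)\ge 9t+11=3k+2$. Let $Q_1$ be the shortest initial subpath of $P$ with $\rho(Q_1)=k$. Delete $Q_1$ and the next vertex from $P$, and choose $Q_2$ in the same way in what is left. Delete $Q_2$ and the next vertex, and call the remaining path $Q_3$. By subadditivity these paths exist, and $\rho(Q_3)\ge k$. They are pairwise anticomplete, and each has at least $k$ vertices.

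Let $a_i$ be the first vertex of $Q_i$. Let $X$ consist of the first $t$ vertices of each $Q_i$, and set $Y=N[X]\sm(Q_1\cup Q_2\cup Q_3)$. Since $|X|<k$, each $Q_i$ touches $B(X)$. Hence one component $D$ of $G\sm Y$ contains $B(X)$ and all three paths. In $D$, the vertices $a_i$ have degree one, and the other vertices of $X$ have degree two. A minimal induced tree of $D$ containing $a_1,a_2,a_3$ would therefore be a subdivided claw containing $S_t$. So Theorem~\ref{thm:tree} gives a decomposition $(F,\eta)$ of $D$. The junction at a vertex $x$ of degree at most one has at most one vertex. Any other junction is dominated by two vertices taken from different sets $\eta(e,x)$.

Suppose that some particle $A$ is $W$-big. By enlarging it, we may assume that $A=\eta(x)$ for an isolated vertex $x$, or that $A=A_e^e$ for an edge $e=xy$. In the first case let $X'=\emptyset$. In the second, let $X'$ consist of a vertex of $\eta(e,x)$ and a vertex of $\eta(e,y)$. By (E2) and (E3), $X'$ dominates $N(A)\sm Y$. The set $B(X\cup X')$ is non-empty, so it is $W$-big and meets $A$. It is connected and avoids $N(A)$, so it is contained in $A$. By Lemma~\ref{lem:three}, some $Q_i$ is anticomplete to $A$. Hence $\rho(Q_i)\le|X\cup X'|\le 3t+2$, a contradiction.

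The components of $G\sm Y$ other than $D$ are not $W$-big, and we add them to $(F,\eta)$ as described in Section~\ref{s:esd}.
\end{proof}

We now show that the set $Y$ can be disposed of by branching.

\begin{theorem}\label{thm:dec}
The following task has a deterministic algorithm.
\begin{itemize}
\item Input: an $S_t$-free graph $G$ with $n\ge2$ vertices.
\item Output: a branching tree of $G$ and, for each leaf $(J,U)$, an extended strip decomposition of $G[U]$, of polynomial size, whose particles have at most $n/2$ vertices.
\item Running time: $n^{O(\log^2n)}$.
\end{itemize}
\end{theorem}

\begin{proof}
We measure progress with a potential of the kind introduced in~\cite{PPR}. For $U\subseteq V(G)$ and an ordered pair $(u,v)$ of vertices of $G$, possibly equal, let $b_U(u,v)$ be the number of paths of $G[U]$ from $u$ to $v$ with at most $2t$ edges. These paths need not be induced. For $U'\subseteq U$, set
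\[
\Phi(U)=\sum_{(u,v)}\ln\big(1+b_U(u,v)\big),\qquad
\loss(U,U')=\sum_{(u,v):\,b_U(u,v)>0}\Big(1-\frac{b_{U'}(u,v)}{b_U(u,v)}\Big).
\]
Clearly $0\le\Phi(U)=O(n^2\log n)$. For integers $b\ge1$ and $0\le b'\le b$, we have $\ln\frac{1+b}{1+b'}\ge\frac{b-b'}{1+b}\ge\frac{b-b'}{2b}$. Therefore
\begin{equation}\label{eq:phi}
\Phi(U)-\Phi(U')\ge\tfrac12\loss(U,U').
\end{equation}
Set $\theta=n^2/(16t)$. We \emph{process} the root, where processing a node $(J,U)$ means the following.

\medskip
\textbf{Step 1.} If some $v\in U$ satisfies $\loss(U,U\sm N[v])\ge\theta$, then branch on $v$ and process both children. Otherwise go to Step~2.

\textbf{Step 2.} Apply Lemma~\ref{lem:core} to $G[U]$ with $W=U$, and let $X$, $Y$ and $(F,\eta)$ be its output. Branch on the vertices of $X$ one after another, skipping those that have already been removed.

For $x\in X$, a \emph{leg at $x$} is a set $V(P)\sm\{x\}$, where $P$ is an induced path of $G$ with $t$ edges and with end $x$. No three legs at $x$ are pairwise anticomplete, since together with $x$ they would induce $S_t$ in $G$. For each $x\in X$ in turn, apply Lemma~\ref{lem:kill} to the family of legs at $x$, at every current leaf below $(J,U)$.

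\textbf{Step 3.} Consider each leaf $(J',U')$ produced by Step~2. If $G[U']$ has a component that has more than $n/2$ vertices and meets $Y$, then call $(J',U')$ \emph{unfinished} and process it. Otherwise, $(J',U')$ is a leaf of the output.

\medskip
Let $(J',U')$ be a leaf of the output. If all components of $G[U']$ have at most $n/2$ vertices, we use the trivial decomposition. Otherwise, the unique larger component is contained in $U\sm Y$. We restrict $(F,\eta)$ to it and add the other components. In both cases, all particles have at most $n/2$ vertices. It remains to bound the size of the tree.

\medskip
\emph{Claim: If $(J',U')$ is unfinished, then $\loss(U,U')\ge\theta$.}

\medskip
\emph{Proof of Claim:} Let $C$ be the component of $G[U']$ with $|C|>n/2$. It meets $Y\subseteq N[X]$ and avoids $X$, so some $x\in X$ has a neighbor in $C$. The graph $G[C\cup\{x\}]$ is connected, and it is an induced subgraph of $G[U]$. Since $U'$ contains no leg at $x$, each of its induced paths with end $x$ has at most $t$ vertices. This has two consequences.

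First, each vertex of $C$ is at distance less than $t$ from $x$ in $G[U]$. So $b_U(u,v)>0$ for all $u,v\in C$.

Second, by Lemma~\ref{lem:path} there is a set $P\subseteq U$ of at most $t$ vertices such that every component of $G[C\sm N[P]]$ has at most $|C|/2$ vertices. Let $\Pi$ be the set of pairs $(u,v)\in C\times C$ such that no component of $G[C\sm N[P]]$ contains both $u$ and $v$. Then $|\Pi|\ge|C|^2/2>n^2/8$.

For $(u,v)\in\Pi$, every path of $G[U']$ from $u$ to $v$ lies in $C$, and so it meets $N[y]$ for some $y\in P$. Thus
\[
b_{U'}(u,v)\le\sum_{y\in P}\big(b_U(u,v)-b_{U\sm N[y]}(u,v)\big).
\]
We divide by $b_U(u,v)$ and sum over $\Pi$. Since Step~1 found no vertex to branch on, we obtain
\[
\sum_{(u,v)\in\Pi}\frac{b_{U'}(u,v)}{b_U(u,v)}\le\sum_{y\in P}\loss(U,U\sm N[y])\le t\theta=\frac{n^2}{16}.
\]
It follows that $\loss(U,U')\ge n^2/8-n^2/16\ge\theta$. This proves the claim.

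\medskip
Consider a path of the tree starting at the root. Along it, $\Phi$ never increases. By~\eqref{eq:phi} and the claim, $\Phi$ drops by at least $\theta/2$ at each move to a positive child in Step~1, and during each run of Step~2 that ends at an unfinished node. So these events occur $O(\log n)$ times. By Lemma~\ref{lem:kill}, a run of Step~2 adds $O(\log n)$ vertices to $J$. Hence $|J|=O(\log^2n)$ at every node, and Proposition~\ref{prop:tree} bounds the size of the tree by $n^{O(\log^2n)}$. The work per node is polynomial.
\end{proof}

\section{A transformation that preserves the partition function}
\label{s:gem}

Let $(F,\eta)$ be an extended strip decomposition of a weighted graph $(G,w)$. We replace $G$ by one number for each member of $O(F)$ and four numbers for each edge of $F$:
\begin{itemize}
\item for $o\in O(F)$, let $p_o=Z(\eta(o))$;
\item for $e\in E(F)$ and $\sigma\subseteq e$, let $p_e^\sigma$ be the sum of $w(I)$ over the stable sets $I\subseteq A_e^\sigma$ that meet $\eta(e,x)$ for every $x\in\sigma$.
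\end{itemize}
We call the list $p$ of these numbers the \emph{profile} of the decomposition. Note that $p_o\ge1$ and $p_e^\emptyset\ge1$.

A \emph{selection} $\sigma$ assigns to each edge $e$ of $F$ a set $\sigma(e)\subseteq e$, in such a way that these sets are pairwise disjoint. Any two edges of a triangle share an end, so the sets $O(e,\sigma(e))$ are pairwise disjoint too. The members of $O(F)$ that lie in none of them are \emph{free}. For any list $q$ of numbers indexed like $p$, set
\[
\Psi_F(q)=\sum_{\sigma\text{ a selection}}\ \prod_{e\in E(F)}q_e^{\sigma(e)}\prod_{o\text{ free}}q_o .
\]
The \emph{parts} of $\sigma$ are the particles that correspond to the factors of its term, namely the sets $A_e^{\sigma(e)}$ and the sets $\eta(o)$ with $o$ free.

\begin{proposition}\label{prop:profile}
The parts of a selection are pairwise anticomplete, and in particular disjoint. Moreover, $Z(G,w)=\Psi_F(p)$.
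\end{proposition}

\begin{proof}
Fix a selection $\sigma$. Let $V_\sigma$ be obtained from $V(G)$ by deleting all sets $\eta(e,x)$ with $x\notin\sigma(e)$. By (E1), each vertex of $V_\sigma$ is in exactly one part, and the parts contain no other vertices.

Consider an edge of $G[V_\sigma]$. If it lies inside some $\eta(o)$, then it lies in one part. It is not as in (E2), because $x$ cannot belong to both $\sigma(e)$ and $\sigma(f)$. If it joins $\eta(e,x)$ to $\eta(x)$, then $x\in\sigma(e)$, and both ends are in $A_e^{\sigma(e)}$. If it joins $\eta(e,x)\cap\eta(e,y)$ to $\eta(xyz)$, where $e=xy$, then $\sigma(e)=e$, and both ends are in $A_e^e$. By (E3), this proves the first statement.

For a stable set $I$, let $\sigma_I(e)=\{x\in e: I\cap\eta(e,x)\ne\emptyset\}$. By (E2), $\sigma_I$ is a selection. We have $\sigma_I=\sigma$ if and only if $I\subseteq V_\sigma$ and $I$ meets $\eta(e,x)$ whenever $x\in\sigma(e)$. By the first statement, such a set $I$ is obtained by choosing, independently in each part, one of the stable sets counted by the corresponding entry of $p$. So the term of $\sigma$ in $\Psi_F(p)$ is the sum of $w(I)$ over the stable sets with $\sigma_I=\sigma$.
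\end{proof}

For a graph $K$ with edge weights $\gamma$, let $M(K,\gamma)$ be the sum, over all matchings of $K$, of the product of the weights of their edges. Thus $M(K,\gamma)$ is the partition function of the line graph of $K$.

Let $q$ be a list of non-negative numbers in which all entries $q_o$ and $q_e^\emptyset$ are positive. Build $F^+$ from $F$ by adding, for each edge $e=xy$, a new vertex $m_e$ adjacent to $x$ and $y$. We say that the edges $xm_e$, $ym_e$ and $xy$ \emph{represent} the subsets $\{x\}$, $\{y\}$ and $\{x,y\}$ of $e$, respectively. Let $\gamma$ give the edge that represents $\sigma\subseteq e$ the weight
\[
\frac{q_e^\sigma}{q_e^\emptyset\prod_{o\in O(e,\sigma)}q_o}.
\]
If a pendant edge is attached at each of $x$ and $y$, then the line graph of the triangle $xym_e$ with these two edges is the gem of~\cite{MPT}.

\begin{proposition}\label{prop:gem}
With this notation,
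\[
\Psi_F(q)=M(F^+,\gamma)\prod_{e\in E(F)}q_e^\emptyset\prod_{o\in O(F)}q_o .
\]
\end{proposition}

\begin{proof}
For each edge $e=xy$ of $F$, a matching of $F^+$ has at most one edge in the triangle $xym_e$. Let $\sigma(e)$ be the set represented by that edge, or $\emptyset$ if there is none. This is a bijection between matchings and selections. Multiply the weight of a matching by the two products in the statement. For each $e$ with $\sigma(e)\neq\emptyset$, the factor $q_e^\emptyset$ is replaced by $q_e^{\sigma(e)}$. Each factor $q_o$ with $o$ not free is cancelled exactly once. What remains is the term of $\sigma$ in $\Psi_F(q)$.
\end{proof}

It matters that Proposition~\ref{prop:gem} holds for every list $q$. We apply it to estimates of the profile, and the divisions in the definition of $\gamma$ then cause no additional error.

\section{Approximating the partition function of line graphs}
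\label{s:basic}

Our only use of randomness is the following result.

\begin{theorem}[\cite{OpenAI}]\label{thm:pm}
There is a randomized algorithm that, given a simple graph and $\delta,\xi\in(0,1)$, returns a $\delta$-estimate of its number of perfect matchings with probability at least $1-\xi$. Its running time is polynomial in the size of the input, $1/\delta$ and $\log(1/\xi)$.
\end{theorem}

The passage to weighted matchings uses standard gadgets.

\begin{corollary}\label{cor:psi}
The following task has a randomized algorithm.
\begin{itemize}
\item Input: a graph $F$, a list $q$ of rational numbers as in Proposition~\ref{prop:gem}, and $\delta,\xi\in(0,1)$.
\item Output: with probability at least $1-\xi$, a $\delta$-estimate of $\Psi_F(q)$.
\item Running time: polynomial in the size of the input, $1/\delta$ and $\log(1/\xi)$.
\end{itemize}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:gem}, it suffices to estimate $M(F^+,\gamma)$. We do so separately for the matchings that miss exactly $j$ vertices, for each $j$. Add $j$ pairwise non-adjacent vertices, joined to all vertices of $F^+$ by edges of weight one. The total weight of the perfect matchings of the new graph is $j!$ times the number sought. All perfect matchings have the same size, so we may scale the weights to integers. We delete the edges of weight zero.

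Let $xy$ be an edge of weight $g\ge1$. There is an acyclic digraph of size $O(1+\log g)$, without parallel arcs, that has exactly $g$ paths from its source to its sink. Indeed, start from one arc and read the binary digits of $g$. Appending two paths of length two from the sink to a new sink doubles the number of paths, and an arc from the source to the new sink adds one more.

Delete $xy$, and identify the source with $x$ and the sink with $y$. Replace every other vertex $v$ of the digraph by an edge $v^-v^+$, and every arc $uv$ by an edge $u^+v^-$, where $x^+=x$ and $y^-=y$. In a matching of this gadget that covers all new vertices, the arcs used form either the empty set or one path from $x$ to $y$. So there are $g$ such matchings that cover both $x$ and $y$, one that covers neither, and no others. We replace every edge in this way and apply Theorem~\ref{thm:pm}.
\end{proof}

In what follows, each output of Corollary~\ref{cor:psi} is computed with accuracy $\delta/2$ and then rounded to $O(1+\log(1/\delta))$ significant bits, so that it is still a $\delta$-estimate. Every partition function that we meet lies between $1$ and $2^{O(L)}$. So, as long as no call fails, all numbers have size polynomial in $L$ and $\log(1/\delta)$. A run that exceeds the stated time bound is aborted.

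\section{Approximating the partition function of $H$-free graphs}
\label{s:main}

We can now prove Theorem~\ref{thm:intro}(a). Let $H\in\mathcal S$ and $t=|V(H)|$. Then $H$ is an induced subgraph of the disjoint union of $t$ copies of $S_t$. Hence an $H$-free graph does not contain $t$ pairwise anticomplete induced copies of $S_t$.

\begin{theorem}\label{thm:main}
For every $H\in\mathcal S$, the following task has a randomized algorithm.
\begin{itemize}
\item Input: a weighted $H$-free graph $(G,w)$ with $n$ vertices, and $\varepsilon\in(0,1)$.
\item Output: with probability at least $3/4$, an $\varepsilon$-estimate of $Z(G,w)$.
\item Running time: $n^{O(\log^3n)}(L/\varepsilon)^{O(1)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:kill} to the family of induced copies of $S_t$. By Proposition~\ref{prop:tree}, this expresses $Z(G,w)$ as a positive combination of $n^{O(\log n)}$ numbers $Z(R)$, where each $G[R]$ is $S_t$-free. Set $\delta=\varepsilon/n^2$. It suffices to compute a $\delta|R|^2$-estimate of $Z(R)$ for any such set $R$. We do this recursively, assuming for now that no call to Corollary~\ref{cor:psi} fails.

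Let $m=|R|$. If $m\le1$, we compute $Z(R)$ exactly. Otherwise we apply Theorem~\ref{thm:dec} to $G[R]$. By Proposition~\ref{prop:tree}, it is enough to find a $\delta m^2$-estimate of $Z(U)$ for each leaf $(J,U)$. Let $(F,\eta)$ be the decomposition of $G[U]$ at this leaf, and let $p$ be its profile.

The entries $p_o$ and $p_e^\emptyset$ are partition functions of particles, and we estimate them by recursive calls. Now let $\emptyset\ne\sigma\subseteq e$, and fix a linear order of $V(G)$. We classify the stable sets counted by $p_e^\sigma$ according to their first vertex $v_x$ in $\eta(e,x)$, for each $x\in\sigma$. Given a choice of vertices $v_x\in\eta(e,x)\cap A_e^\sigma$, not necessarily distinct, let $K=\{v_x:x\in\sigma\}$ and
\[
D=\bigcup_{x\in\sigma}\{v\in\eta(e,x): v\text{ precedes }v_x\}.
\]
If $K$ is stable and disjoint from $D$, then this choice contributes
\[
w(K)\,Z\big(A_e^\sigma\sm(D\cup N[K])\big)
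\]
to $p_e^\sigma$, and otherwise it contributes nothing. Thus $p_e^\sigma$ is a positive combination of at most $m^2$ partition functions of subsets of $A_e^\sigma$, and we estimate these by recursive calls too.

We obtain a list $q$ in which the entry for a particle $A$ is a $\delta|A|^2$-estimate of the corresponding entry of $p$. The parts of a selection are disjoint and have at most $m/2$ vertices each, so the squares of their sizes add up to at most $m^2/2$. Comparing term by term, we see that $\Psi_F(q)$ is a $(\delta m^2/2)$-estimate of $\Psi_F(p)$, which equals $Z(U)$ by Proposition~\ref{prop:profile}. Corollary~\ref{cor:psi} gives a $\delta$-estimate of $\Psi_F(q)$. Since $m\ge2$, this is a $\delta m^2$-estimate of $Z(U)$.

A call on $m$ vertices makes $m^{O(\log^2m)}$ recursive calls, each on at most $m/2$ vertices. So the total number of recursive calls and of calls to Corollary~\ref{cor:psi} is at most some $T=n^{O(\log^3n)}$, whatever the random choices. With $\xi=1/(4T)$, the probability that some call fails is at most $1/4$.
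\end{proof}

Since the class of $H$-free graphs is hereditary, the usual reduction from sampling to counting~\cite{JVV} applies.

\begin{corollary}
Let $H\in\mathcal S$. Given a weighted $H$-free graph $(G,w)$ and $\varepsilon\in(0,1)$, one can generate in time $n^{O(\log^3n)}(L/\varepsilon)^{O(1)}$ a random stable set whose distribution is within total variation distance $\varepsilon$ of the distribution $I\mapsto w(I)/Z(G,w)$.
\end{corollary}

\begin{proof}
Start at $(\emptyset,V(G))$. While the current pair $(J,U)$ has $U\neq\emptyset$, pick $v\in U$, and move to the negative or the positive child with probabilities proportional to estimates of $Z(U\sm\{v\})$ and $w(v)Z(U\sm N[v])$. Return $J$ at the end. Exact values would give the exact distribution. We use $\varepsilon/(10n)$-estimates, and we reduce the failure probability of each to $\varepsilon/(10n)$ by taking a median of repeated runs. Each of the at most $n$ moves then contributes at most $\varepsilon/n$ to the distance.
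\end{proof}

\section{$K_{1,s}$-free graphs}
\label{s:star}

It remains to prove Theorem~\ref{thm:intro}(b). In a $K_{1,s}$-free graph, $\alpha(N[X])\le s|X|$ for every set $X$. So the set $Y$ of Lemma~\ref{lem:core} and the junctions have only polynomially many stable subsets, and we can replace branching by dynamic programming. We keep the boundaries of the subproblems small by balancing a maximum stable set of the boundary, as is done for tree decompositions in~\cite{DFGKM}.

\begin{theorem}\label{thm:star}
For every $H\in\mathcal S$ and $s\ge1$, the following task has a randomized algorithm.
\begin{itemize}
\item Input: a weighted graph $(G,w)$ that is $H$-free and $K_{1,s}$-free, and $\varepsilon\in(0,1)$.
\item Output: with probability at least $3/4$, an $\varepsilon$-estimate of $Z(G,w)$.
\item Running time: $(L/\varepsilon)^{O(1)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $n=|V(G)|$ and $t=|V(H)|$. Let $X_0$ be the union of a maximal collection of pairwise anticomplete induced copies of $S_t$. Then $|X_0|$ is bounded, and $G\sm N[X_0]$ is $S_t$-free. By summing over the stable subsets of $N[X_0]$, we reduce the problem to polynomially many $S_t$-free instances. So assume that $G$ is $S_t$-free.

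Set $a=s(9t+16)+1$. A \emph{region} is a set $C\subseteq V(G)$ with $\alpha(N(C))\le4a$. Its \emph{table} lists the numbers $Z(C\sm N(J))$ for all stable sets $J\subseteq N(C)$. A table has polynomially many entries, and it determines $Z(C\sm N(J))$ for every stable set $J$ disjoint from $C$. The set $V(G)$ is a region, and the only entry of its table is $Z(G,w)$.

\medskip
\textbf{Splitting a region.} Let $C$ be a non-empty region, and let $W$ be a maximum stable subset of $N(C)$, found by exhaustive search. Apply Lemma~\ref{lem:core} to $G[N[C]]$ and $W$. Add a vertex of $C$ to the resulting set $Y$, and let $(F,\eta)$ be the restriction of the decomposition to $N[C]\sm Y$. Then $\alpha(Y)\le s(9t+10)+1$, and every junction has stability number at most $2s$.

The \emph{cells} are the particles $A_e^\emptyset$ with $e\in E(F)$ and $\eta(o)$ with $o\in O(F)$. By (E3), they are pairwise anticomplete. For a cell $A$, set $C_A=A\cap C$. We claim that $C_A$ is a region.

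Let $Q$ be the union of $Y$ and of the junctions at the one, two or three vertices of $F$ that define $A$. Then $\alpha(Q)\le a$, and $N(A)\cap N[C]\subseteq Q$ by (E3). Hence
\[
N(C_A)\subseteq(A\cap N(C))\cup Q .
\]
The union of $W\sm(A\cup Q)$ with any stable subset of $A\cap N(C)$ is a stable subset of $N(C)$. Since $W$ is maximum and $A$ is not $W$-big,
\[
\alpha(A\cap N(C))\le|W\cap(A\cup Q)|\le|W|/2+a\le3a .
\]
So $\alpha(N(C_A))\le4a$, as claimed. The sets $C_A$ are pairwise disjoint, and together they miss a vertex of $C$. Therefore, if we split recursively, starting from $V(G)$, we create at most $n$ non-empty regions.

\medskip
\textbf{Computing a table.} Set $\delta=\varepsilon/n$. We compute $\delta|C|$-estimates of the entries of the table of $C$, assuming that this has been done for all regions $C_A$. For a stable set $J\subseteq N(C)$,
\[
Z(C\sm N(J))=\sum_{J'}w(J')Z(U_{J'}),\qquad U_{J'}=C\sm\big(Y\cup N(J\cup J')\big),
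\]
where $J'$ ranges over the polynomially many stable subsets of $(Y\cap C)\sm N(J)$. Fix $J'$, and let $p$ be the profile of the restriction of $(F,\eta)$ to $U_{J'}$.

For $o\in O(F)$ and $A=\eta(o)$, we have $p_o=Z(C_A\sm N(J\cup J'))$, which is an entry of the table of $C_A$. For $e=xy$ and $\sigma\subseteq e$, classify the stable sets counted by $p_e^\sigma$ according to their intersection $J''$ with $\eta(e,x)\cup\eta(e,y)$. We have $|J''|\le4s$, so the sets $J''$ that occur can be listed in polynomial time. Each of them contributes
\[
w(J'')\prod_A Z\big(C_A\sm N(J\cup J'\cup J'')\big),
\]
where $A$ ranges over the cell $A_e^\emptyset$ and the cells $\eta(o)$ with $o\in O(e,\sigma)$. The set $J\cup J'\cup J''$ is stable and disjoint from each $C_A$, so every factor of the product is a table entry.

Let $q$ be the list obtained by using the estimated tables in these formulas. In the term of any selection, each cell is used by exactly one factor. Since $\sum_A|C_A|\le|C|-1$, the number $\Psi_F(q)$ is a $\delta(|C|-1)$-estimate of $\Psi_F(p)=Z(U_{J'})$. One call to Corollary~\ref{cor:psi} now gives a $\delta|C|$-estimate of $Z(U_{J'})$, and summing over $J'$ gives the required entry.

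\medskip
For $C=V(G)$ we obtain an $\varepsilon$-estimate of $Z(G,w)$. The total number $T$ of calls to Corollary~\ref{cor:psi}, over all the $S_t$-free instances, is polynomial in $n$. We take $\xi=1/(4T)$ in each of them.
\end{proof}

\end{document}
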